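\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{qu}{Question}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\def\C{\mathcal{C}}
\def\P{\mathcal{P}}
\def\T{\mathcal{T}}
\def\N{\mathbb{N}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[The speed jump for tournaments]{A short proof of the speed jump for hereditary properties of tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balogh, Bollob\'as and Morris proved that the number of unlabelled $n$-vertex tournaments in a hereditary property either grows like a polynomial or, for every $n \neq 4$, is at least $F^*_n$, where $F^*_0 = F^*_1 = F^*_2 = 1$ and $F^*_n = F^*_{n-1} + F^*_{n-3}$. They also showed that exactly one property has speed $F^*_n$. We give a short, self-contained proof of the whole theorem. In place of a classification of unavoidable tournaments, it uses a single configuration, in which one argument finds $2^{n-1}$ different rooted tournaments on $n$ vertices.
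\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The purpose of this paper is to give a simple proof of the theorem of Balogh, Bollob\'as and Morris~\cite{BBM} that the speed of a hereditary property of tournaments jumps from polynomial to exponential. We obtain the exact lower bound, including its small values, and the uniqueness of the extremal property.

Our tournaments are finite, and isomorphic tournaments are counted as one. A \emph{hereditary property} is a class $\P$ of tournaments which contains every sub-tournament of each of its members. We write $\P_n$ for the set of its members with $n$ vertices, and call $n \mapsto |\P_n|$ its \emph{speed}. Jumps in speed are known for several other structures, among them permutations~\cite{KK}, ordered graphs~\cite{order} and unlabelled graphs~\cite{BBSS}.

We know of two earlier approaches to the jump for tournaments. Both split a tournament into transitive blocks, and show that a tournament with many blocks contains a large member of one of several explicit families. In~\cite{BBM} there are structures of two types, the second of which is refined into eight families. Their sub-tournaments are counted by five different arguments, and the case $n = 5$ needs a further inspection. Boudabbous and Pouzet~\cite{BP} studied the profile of an infinite tournament, that is, the speed of the class of its finite sub-tournaments. They found twelve unavoidable infinite tournaments, which give six classes of finite ones, and proved an exponential lower bound for each class. They also deduced a finite version of their structure theorem.

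The proof below needs no such list. We use one configuration, called a \emph{ladder}, whose definition leaves many edges unspecified. This makes it easy to find: after one application of Ramsey's theorem, either there is a ladder, or a certain $4 \times 4$ matrix of signs is constant and we have a chain of cyclic triangles. The edges that are specified suffice to give $2^{n-1}/n$ sub-tournaments on $n$ vertices, and this one bound also deals with all small $n$.

Several ingredients come from the two papers above. The blocks are the homogeneous blocks of~\cite{BBM} and the acyclic components of~\cite{BP}. Starting from consecutive vertices of a maximal transitive set is an idea from~\cite{BBM}, as is counting with a marked vertex, which is done there for the cyclic tournaments. Both papers apply Ramsey's theorem to a sequence of small tuples, and both count the polynomial case by block sizes. Our tuples, in which each new vertex separates two earlier ones, resemble the witnesses in the separation lemma of~\cite{BP} and the chains used for prime graphs in~\cite{CKOS}. What we add is the ladder, its uniform count (Lemma~\ref{count}), and the argument that finds it without a classification (Lemma~\ref{key}). We assume only Ramsey's theorem and the standard fact that any $2^m$ vertices of a tournament include a transitive set of size $m$.

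\section{Main Results}\label{main}

Given $s_1, \ldots, s_m \in \{1,3\}$, let $T(s_1, \ldots, s_m)$ consist of disjoint parts of sizes $s_1, \ldots, s_m$, each a single vertex or a cyclic triangle, with every edge between two parts directed from the earlier part to the later. Let $\T$ be the class of all these tournaments. It is hereditary, because deleting a vertex from a triangle leaves two parts of size one. Each member of $\T$ lies in a \emph{chain of triangles} $\Delta_m = T(3, \ldots, 3)$, where $m$ is the number of parts.

Put $F^*_0 = F^*_1 = F^*_2 = 1$, and $F^*_n = F^*_{n-1} + F^*_{n-3}$ for $n \ge 3$. This sequence grows like $c^n$, where $c \simeq 1.47$ is the real root of $x^3 = x^2 + 1$. A finite property has speed zero from some point on, so we state the theorem for infinite ones.

\begin{thm}[Balogh, Bollob\'as and Morris~\cite{BBM}]\label{jump}
Every infinite hereditary property of tournaments $\P$ satisfies one of the following.
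\begin{enumerate}
\item[$(a)$] $|\P_n| = \Theta(n^k)$ for some integer $k \ge 0$.
\item[$(b)$] $|\P_n| \ge F^*_n$ for all $n \in \N \setminus \{4\}$.
\end{enumerate}
The property $\T$ has speed exactly $F^*_n$, and no other hereditary property has this speed. The value $n = 4$ cannot be included in $(b)$.
\end{thm}

We shall deduce this from the following statement, which has no exceptional value. For large $n$, its bound can also be extracted from the separate estimates in~\cite[Section~4]{BBM}.

\begin{thm}\label{three}
Every infinite hereditary property of tournaments $\P$ satisfies at least one of the following.
\begin{enumerate}
\item[$(i)$] $|\P_n| = \Theta(n^k)$ for some integer $k \ge 0$.
\item[$(ii)$] $\T \subset \P$.
\item[$(iii)$] $|\P_n| \ge 2^{n-1}/n$ for all $n \in \N$.
\end{enumerate}
\end{thm}

In Section~\ref{keysec} we show that a large tournament without twins contains a long chain of triangles or a long ladder. Section~\ref{countsec} counts the sub-tournaments of these two structures, and Section~\ref{polysec} treats properties with only finitely many twin-free members. Both theorems are then proved in Section~\ref{proofsec}, and Section~\ref{probsec} contains two questions.

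We write $[n] = \{1, \ldots, n\}$. For sets of vertices, $X \to Y$ means that $x \to y$ whenever $x \in X$ and $y \in Y$. For vertices $x$ and $y$, we set $\sigma(x,y) = 1$ if $x \to y$, $\sigma(x,y) = -1$ if $y \to x$, and $\sigma(x,y) = 0$ if $x = y$.

\section{Twins, blocks, and the key lemma}\label{keysec}

A vertex $z$ \emph{separates} $x$ and $y$ if $x \to z \to y$ or $y \to z \to x$. Two distinct vertices are \emph{twins} if no vertex separates them, and a tournament with no twins is \emph{twin-free}. We call $T$ a \emph{blow-up} of a tournament $Q$ if $V(T)$ is partitioned into non-empty transitive parts $V_p$, one for each $p \in V(Q)$, such that $V_p \to V_q$ whenever $p \to q$. In this case $Q$ is a sub-tournament of $T$.

\begin{lemma}\label{blocks}
Every tournament $T$ is a blow-up of a twin-free tournament. In any such representation, the parts are the components of the graph on $V(T)$ whose edges are the pairs of twins.
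\end{lemma}

\begin{proof}
Write $T$ as a blow-up of a tournament $Q$ with as few vertices as possible. If $p$ and $q$ were twins in $Q$, we could merge $V_p$ and $V_q$ into one part, so $Q$ is twin-free.

In a blow-up of any twin-free $Q$, consecutive vertices of a part are twins. Vertices in different parts $V_p$ and $V_q$ are not twins: some $s$ separates $p$ and $q$ in $Q$, and any vertex of $V_s$ then separates them.
\end{proof}

Thus the parts depend only on $T$, and we call them its \emph{blocks}.

An \emph{$n$-ladder} in a tournament consists of $2n+1$ distinct vertices, namely a \emph{root} $r$ and two \emph{sides} $U = \{u_1, \ldots, u_n\}$ and $V = \{v_1, \ldots, v_n\}$, with the following properties.
\begin{enumerate}
\item[(L1)] Either $U \to r \to V$ or $V \to r \to U$.
\item[(L2)] Each of $\sigma(u_i,u_j)$ and $\sigma(v_i,v_j)$ is constant over all $i < j$.
\item[(L3)] For some $\eta \in \{1,-1\}$, we have $\sigma(u_i,v_i) = \eta$ for all $i$, and $\sigma(u_i,v_j) = -\eta$ for all $i < j$.
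\end{enumerate}
Nothing is required of the edges $u_iv_j$ with $i > j$. Deleting $u_n$ and $v_n$ leaves an $(n-1)$-ladder.

\begin{lemma}\label{key}
For each $n \ge 2$, every sufficiently large twin-free tournament contains $\Delta_n$ or an $n$-ladder.
\end{lemma}

\begin{proof}
Let $T$ be a large twin-free tournament with no $n$-ladder, and let $A$ be a largest transitive set in $T$. Denote the first $2m$ vertices of $A$, in order, by
$$a_1 \to b_1 \to a_2 \to b_2 \to \cdots \to a_m \to b_m.$$
Since $T$ is large, we may take $m$ as large as we wish. We first find, for each $i$, vertices $c_i$ and $d_i$ such that
\begin{itemize}
\item $c_i$ separates $a_i$ and $b_i$;
\item $d_i$ separates $a_i$ and $c_i$;
\item the set $R_i = \{a_i,b_i,c_i,d_i\}$ contains a cyclic triangle.
\end{itemize}
As $T$ is twin-free, some vertex $c_i$ separates $a_i$ and $b_i$. It lies outside $A$, because $a_i$ and $b_i$ are consecutive in $A$. If $b_i \to c_i \to a_i$, take $d_i = b_i$. Otherwise $a_i \to c_i \to b_i$. By the maximality of $A$, we cannot insert $c_i$ between $a_i$ and $b_i$, so some $d_i \in A$ satisfies $c_i \to d_i \to a_i$ or $b_i \to d_i \to c_i$. In either case $d_i$ separates $a_i$ and $c_i$, and it forms a cyclic triangle with $c_i$ and one of $a_i, b_i$. We do not require the sets $R_i$ to be disjoint.

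From now on, $u$, $v$ and $w$ stand for \emph{letters} from $\{a,b,c,d\}$. Colour each pair $i < j$ with the list of all the values $\sigma(u_i,v_i)$ and $\sigma(u_i,v_j)$. By Ramsey's theorem there is a monochromatic set of $n+3$ indices. Discard the largest, and renumber the others $0, 1, \ldots, n+1$, in order. On these indices we may write
$$\sigma(u_i,v_i) = \delta(u,v) \quad \text{for all } i, \qquad \sigma(u_i,v_j) = \eps(u,v) \quad \text{for all } i < j.$$
Our aim is to show that every entry of the $4 \times 4$ matrix $\eps$ is $1$. Write $u \equiv v$ if
$$\eps(u,w) = \eps(v,w) \quad \text{and} \quad \eps(w,u) = \eps(w,v) \quad \text{for every letter } w.$$
This is an equivalence relation on the letters.

\medskip
\noindent\underline{Claim}: If $\delta(u,v) \neq \eps(u,v)$, then $u \equiv v$.

\begin{proof}
For $i < j$, the value $\sigma(u_i,v_j)$ differs from both $\sigma(u_j,v_j)$ and $\sigma(u_i,v_i)$, so $u_i \neq u_j$ and $v_i \neq v_j$. Hence $U = \{u_1, \ldots, u_n\}$ and $V = \{v_1, \ldots, v_n\}$ each have $n$ elements, and they satisfy (L2).

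Suppose that $u \not\equiv v$. Then there is a letter $w$ such that, for $r = w_0$ or for $r = w_{n+1}$, the function $\sigma(r,\cdot)$ takes one value throughout $U$ and a different value throughout $V$. Neither value is $0$, since $n \ge 2$. So (L1) holds, and $\{r\}$, $U$ and $V$ are disjoint. It follows that the unequal numbers $\delta(u,v)$ and $\eps(u,v)$ are both non-zero, which gives (L3). We have found an $n$-ladder, a contradiction.
\end{proof}

Since $\delta(b,a) = -1$ and $\eps(b,a) = 1$, the Claim gives $b \equiv a$. Next, suppose that $u \equiv v \equiv a$ and that $w_i$ separates $u_i$ and $v_i$. Then
$$\delta(w,u) \neq \delta(w,v), \qquad \text{whereas} \qquad \eps(w,u) = \eps(w,v).$$
So the Claim applies to $(w,u)$ or to $(w,v)$, and $w \equiv a$. Using this twice, we get $c \equiv a$ and then $d \equiv a$.

All four letters are therefore equivalent, and so $\eps(u,v) = \eps(a,v) = \eps(a,a) = 1$ for all $u$ and $v$. In other words, the sets $R_i$ are disjoint, and $R_i \to R_j$ whenever $i < j$. Taking a cyclic triangle from each of $R_1, \ldots, R_n$ gives $\Delta_n$.
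\end{proof}

\section{Ladders and chains of triangles}\label{countsec}

We now count sub-tournaments in the two outcomes of Lemma~\ref{key}.

\begin{obs}\label{speedT}
$|\T_n| = F^*_n$ for every $n \in \N$.
\end{obs}

\begin{proof}
The parts of $T(s_1, \ldots, s_m)$ are its strong components, and the edges between them determine their order. So $|\T_n|$ is the number of sequences of $1$s and $3$s with sum $n$. Splitting according to the last term shows that this number is $F^*_n$.
\end{proof}

\begin{lemma}\label{count}
A tournament containing an $n$-ladder has at least $2^{n-1}/n$ non-isomorphic sub-tournaments on $n$ vertices.
\end{lemma}

\begin{proof}
For $S \subset [n-1]$, let $T_S$ be the sub-tournament induced by the $n$ vertices
$$\{r\} \,\cup\, \{u_i : i \in S\} \,\cup\, \{v_{i+1} : i \in [n-1] \setminus S\}.$$
We show that if $S \neq S'$, then no isomorphism from $T_S$ to $T_{S'}$ fixes $r$. This suffices: there are $2^{n-1}$ sets $S$, and a tournament on $n$ vertices can be rooted in at most $n$ ways.

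Suppose that $\phi \colon T_S \to T_{S'}$ is such an isomorphism. By (L1), it maps each side of the ladder to the same side, so $|S| = |S'|$. By (L2), it preserves the order of the indices within each side.

Let $t$ be the least integer lying in just one of $S$ and $S'$; by symmetry, assume that $t \in S'$. Since $|S| = |S'|$, the set $S$ has an element greater than $t$. Let $s$ be the least such element. Then $s \in S$ and $s - 1 \notin S$, so both $u_s$ and $v_s$ belong to $T_S$.

The tournaments $T_S$ and $T_{S'}$ contain the same vertices $u_i$ with $i < t$. The next vertex of $U$ is $u_s$ in $T_S$ and $u_t$ in $T_{S'}$, so $\phi(u_s) = u_t$. They also contain the same vertices $v_i$ with $i \le t$, so $\phi(v_s) = v_j$ for some $j > t$. But (L3) gives $\sigma(u_s,v_s) \neq \sigma(u_t,v_j)$, a contradiction.
\end{proof}

It remains to compare the two bounds.

\begin{obs}\label{compare}
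We have $\lceil 2^{n-1}/n \rceil \ge F^*_n$ for all $n \in \N \setminus \{4\}$, and $2^{n-1}/n > F^*_n$ for all $n \ge 7$.
\end{obs}

\begin{proof}
The first seven values are as follows.
$$\begin{array}{c|ccccccc}
n & 1 & 2 & 3 & 4 & 5 & 6 & 7 \\ \hline
F^*_n & 1 & 1 & 2 & 3 & 4 & 6 & 9 \\
\lceil 2^{n-1}/n \rceil & 1 & 1 & 2 & 2 & 4 & 6 & 10
\end{array}$$
For $n \ge 7$ we have $F^*_n = F^*_{n-2} + F^*_{n-3} + F^*_{n-4} \ge 2F^*_{n-2}$, and so $F^*_{n+1} = F^*_n + F^*_{n-2} \le \frac32 F^*_n$. Passing from $n$ to $n+1$ multiplies $2^{n-1}/n$ by $2n/(n+1) > 3/2$, so the result follows by induction from $64/7 > 9$.
\end{proof}

\section{Polynomial speed}\label{polysec}

The next lemma covers the properties to which Lemma~\ref{key} does not apply. Its exponent is the one given in~\cite[Theorem~2]{BBM}.

\begin{lemma}\label{poly}
Let $\P$ be an infinite hereditary property whose twin-free members have at most $M$ vertices. Let $\ell$ be the largest integer such that, for every $L$, some member of $\P$ has at least $\ell$ blocks of size at least $L$. Then $1 \le \ell \le M$, and $|\P_n| = \Theta(n^{\ell-1})$.
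\end{lemma}

\begin{proof}
By Lemma~\ref{blocks}, each $T \in \P$ is a blow-up of a twin-free $Q \in \P$, and so has at most $M$ blocks. As $\P$ is infinite, $\ell$ exists and $1 \le \ell \le M$.

For the upper bound, fix $L$ such that no member of $\P$ has more than $\ell$ blocks of size at least $L$. To specify $T \in \P_n$, first choose $Q$, the vertices of $Q$ whose blocks have size less than $L$, and the sizes of those blocks. This can be done in $O(1)$ ways. At most $\ell$ sizes remain and their sum is known, so there are at most $n^{\ell-1}$ choices for them.

For the lower bound, let $n \ge M$, and take $T \in \P$ with $\ell$ blocks of size at least $n$. Say $T$ is a blow-up of the twin-free tournament $Q$, which has $q \le M$ vertices. Given positive integers $n_1, \ldots, n_\ell$ with sum $n - q + \ell$, keep $n_i$ vertices from the $i$th of these $\ell$ blocks, and one vertex from every other block. The result lies in $\P_n$ and is again a blow-up of $Q$. By Lemma~\ref{blocks}, its block sizes are $n_1, \ldots, n_\ell$ together with $q - \ell$ ones, so its isomorphism type determines $(n_1, \ldots, n_\ell)$ up to order. Hence
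$$|\P_n| \,\ge\, \frac{1}{\ell!} \binom{n - q + \ell - 1}{\ell - 1} \,\ge\, \frac{1}{\ell!} \binom{n - M + \ell - 1}{\ell - 1} \,=\, \Omega(n^{\ell-1}),$$
as required.
\end{proof}

\section{Proof of Theorems~\ref{jump} and~\ref{three}}\label{proofsec}

\begin{proof}[Proof of Theorem~\ref{three}]
If the twin-free members of $\P$ have bounded order, then $(i)$ holds by Lemma~\ref{poly}. Suppose instead that their orders are unbounded, and that $(ii)$ fails. Then $\Delta_m \notin \P$ for all large $m$. By Lemma~\ref{key}, members of $\P$ contain $m$-ladders for all large $m$, and hence contain $n$-ladders for every $n \in \N$. Lemma~\ref{count} now gives $(iii)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{jump}]
Apply Theorem~\ref{three}. Alternative $(i)$ is $(a)$. Alternative $(ii)$ implies $(b)$ by Observation~\ref{speedT}. Since $|\P_n|$ is an integer, alternative $(iii)$ implies $(b)$ by Observation~\ref{compare}.

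We have seen that $\T$ has speed $F^*_n$. Let $\P$ be any hereditary property with this speed. Then $(i)$ fails because $F^*_n$ grows exponentially, and $(iii)$ fails at $n = 7$. So $\T \subset \P$. As $|\T_n| = |\P_n|$ for every $n$, we conclude that $\P = \T$.

Finally, we check that $n = 4$ must be excluded, using the cyclic tournaments as in~\cite{BBM}. Let $Z_m$ be the tournament on the integers modulo $2m+1$ in which $i \to j$ when $j - i \in \{1, \ldots, m\}$. Let $\C$ consist of the sub-tournaments of all the $Z_m$. The vertices $r = 0$, $u_i = i$ and $v_i = m + i$, for $i \in [m]$, form an $m$-ladder in $Z_m$, so $\C$ has exponential speed by Lemma~\ref{count}. On the other hand, every in-neighbourhood and out-neighbourhood in $Z_m$ is transitive. Thus $\C$ omits $T(1,3)$ and $T(3,1)$, two of the four tournaments on four vertices, and $|\C_4| \le 2 < F^*_4$.
\end{proof}

\begin{rmk}
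The members of $\C$ are locally transitive, and Brouwer's enumeration~\cite{Br} shows that there are $(1+o(1))2^{n-1}/n$ locally transitive tournaments on $n$ vertices. So the bound in Theorem~\ref{three}$(iii)$ is asymptotically sharp.
\end{rmk}

\section{Further problems}\label{probsec}

The proof suggests two questions. The first asks for an exact form of Theorem~\ref{three}.

\begin{qu}
Can the bound in Theorem~\ref{three}$(iii)$ be replaced by $|\P_n| \ge |\C_n|$ for every $n$?
\end{qu}

The second is quantitative. In Lemma~\ref{key} we pass to a transitive set and then apply Ramsey's theorem with a bounded number of colours, so the number of vertices we need is doubly exponential in $n$.

\begin{qu}
Is there a constant $K$ such that, for all $n \ge 2$, every twin-free tournament with at least $K^n$ vertices contains $\Delta_n$ or an $n$-ladder?
\end{qu}

\end{document}
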